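\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Non-parallel plate capacitors with error bounds]{Capacitance and forces for non-parallel plates of general shape, with error bounds and an application to experimental gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed-form expressions with proven error bounds are derived for the capacitance of two thin non-parallel plates of size $L$ and separation $h$. For infinitely long strips we obtain an elementary formula with an explicit bound. At $L/h=10$ and a tilt of $10^{-6}$~rad its relative error is below $4\times10^{-13}$, whereas the small angle formula of Patla (2012) is too low by more than 8\%. For finite plates of any piecewise smooth shape without cusps, we extend Kirchhoff's formula to plates that are tilted, warped and laterally misaligned. The relative error is $O[(h/L)^2\log^3(L/h)]$, and the power of $h/L$ is optimal.

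For rigid plates we prove that this expansion may be differentiated in all six degrees of freedom, at the cost of one logarithm per derivative. It therefore gives the forces, torques and stiffnesses, including their edge contributions. We work out discs and rectangles, and apply the results to the electrodes of an equivalence principle test.
\end{abstract}

\maketitle

\section{Introduction}

Precision tests of gravity locate and steer their proof masses with nearby electrodes. A residual voltage between an electrode and a proof mass exerts a force proportional to a derivative of their capacitance. The error budget of an experiment such as SR-POEM~\cite{poem} thus depends on how the capacitance responds to small tilts and offsets.

Patla~\cite{patla} studied this question for two infinitely long strips of width $L$, separation $h$ and inclination $\phi$, by expanding a formula of Xiang~\cite{xiang}. That formula, as reproduced in~\cite{patla}, adds the capacitances of the two sectors bounded by the plates and their prolongations. It treats the prolongations as field lines, which they are not, and by Dirichlet's principle it is only a lower bound. The expansion inherits this defect. It lacks the fringe term $(\epsilon_0/\pi)\log(L/h)$. It also contains terms in $\sqrt\phi$ and $\phi$, although the capacitance for a tilt about the centre line is even and analytic in $\phi$.

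Stronger results exist elsewhere. The exact conformal map for mirror-symmetric strips is a quotient of theta functions~\cite{ks}. Dautova, Nasyrov and Vuorinen~\cite{dnv} treat arbitrary strips by numerically integrating differential equations for the parameters of an elliptic map. Elementary approximations are known for parallel strips~\cite{wheeler}, and small-gap expansions for concentric arcs~\cite{karp}.

In three dimensions, Kirchhoff's edge correction for coaxial discs~\cite{kirchhoff} was proved by Hutson~\cite{hutson} and has been carried to high order~\cite{chew,rr}. Soibelman~\cite{soib} and Kuester~\cite{kuester} generalized it to other shapes, for plates that are parallel and aligned. For tilted finite plates, Feng \textit{et al}~\cite{feng} give a conformal-mapping model with a reported accuracy of 95\%. We know of no earlier formula with a proven remainder for tilted or misaligned finite plates, or for the forces between them.

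In section~\ref{sec:2} we replace the formula of~\cite{patla} by one with an explicit error bound. Section~\ref{sec:3} contains the main results: the capacitance (\ref{main}) of finite plates and the bound (\ref{deriv}) on the derivatives of its remainder. Section~\ref{sec:4} treats two shapes, section~\ref{sec:5} gives the forces relevant to SR-POEM, and section~\ref{sec:6} discusses the scope of the results. Two technical estimates are proved in the appendices. All numerical values come from evaluating formulas directly; no simulation is used.

\section{\label{sec:2}Capacitance of two non-parallel strips}

Let the cross sections of the strips lie in the complex $\zeta$ plane, on the rays $\arg\zeta=\phi$ and $\arg\zeta=0$. They occupy $0<r_j\le|\zeta|\le r_j+L_j$ for $j=1,2$. Define
\begin{eqnarray}
A=\frac{1}{2\phi}\log\frac{(r_1+L_1)(r_2+L_2)}{r_1r_2},\\
\eta=\frac1\phi\max\left\{\left|\log\frac{r_1}{r_2}\right|,\left|\log\frac{r_1+L_1}{r_2+L_2}\right|\right\}.
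\end{eqnarray}
Here $A$ is an effective ratio of width to gap, and $\eta$ measures the mismatch of the edges in units of the local gap. We assume
\begin{equation}
0<\phi\le\pi/2,\qquad A\ge3,\qquad \eta\le1 .
\label{hyp2}
\end{equation}
In this section $C$ is the capacitance per unit length. We set $\epsilon_0=1$ during derivations.

\subsection{Mirror-symmetric strips}

Suppose that $\eta=0$. We first write the classical map~\cite{ks} in a form suited to narrow gaps. Let $W$ be the complex potential, with ${\rm Im}\,W=0$ on the lower plate and $\pi$ on the upper. It maps the field region conformally onto $0<{\rm Im}\,W<\pi$, taken modulo $T=\pi C$. By symmetry, $\zeta=0$ and $\zeta=\infty$ have ${\rm Im}\,W=\pi/2$. We place them at $a+i\pi/2$ and $-a+i\pi/2$, with $0<2a<T$.

Put $w=\log\zeta$. Then $dw/dW$ is $T$-periodic and real on both boundary lines. Its only poles are at these two points, with residues $1$ and $-1$. This determines it up to a real constant $c$. Omitting an additive constant,
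\begin{equation}
\fl w=cW+m(W)+\sum_{n\ge1}[m(W+nT)+m(W-nT)],\qquad m(W)=\log\frac{\cosh(W-a)}{\cosh(W+a)} .
\end{equation}
On the real axis $m$ is odd and decreases from $2a$ to $-2a$. Periodicity of $w$ there gives $cT=4a$, so $0<c<2$. Along ${\rm Re}\,W=T/2$ each term $m$ returns to its initial value between the plates, so $\pi c\equiv\phi$ modulo $2\pi$. Hence
\[
c=\phi/\pi,\qquad a=\phi C/4 .
\]

For real $W=x$ the function $w$ is odd and periodic, and its range has length $\phi A$. Thus $\phi A=2\max_{[0,T/2]}|w|$. On this interval the sum over $n$ equals minus the total decrease of $m$ over non-overlapping subintervals of $[T/2,\infty)$. It lies between $-\varepsilon$ and $0$, where
\[
\varepsilon=m(T/2)+2a=\log\frac{1+e^{2a-T}}{1+e^{-2a-T}}\le2e^{-T}\sinh2a .
\]
The function $cx+m(x)$ is convex for $x\ge0$. It vanishes at $0$, equals $\varepsilon$ at $T/2$, and is positive beyond $T/2$. Using $\sinh y\le ye^y$, we conclude that
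\begin{equation}
F(C)\le A\le F(C)+2\varepsilon/\phi\le F(C)+2Ce^{-(\pi-\phi/2)C},
\label{sandwich}
\end{equation}
where
\[
F(C)=\frac2\phi\max_{x\ge0}\left[\log\frac{\cosh(x+\phi C/4)}{\cosh(x-\phi C/4)}-\frac{\phi x}{\pi}\right].
\]

The inequality $F(C)\le A$ says that $\tanh(\phi C/4)\tanh x\le\tanh(\phi A/4+\phi x/2\pi)$ for every $x\ge0$. It is therefore equivalent to $C\le C_0$, where
\begin{equation}
C_0=\frac{4\epsilon_0}{\phi}\,{\rm artanh}\left\{\min_{x>0}\ \tanh\left[\frac\phi4\left(A+\frac{2x}{\pi}\right)\right]\coth x\right\}.
\label{C0}
\end{equation}

It remains to bound $C_0-C$. Each circular arc between the plates carries the full potential drop, so $C\ge A\ge3$. For $C\ge3$ we have $2\tanh a>c$. The maximum in $F$ is then attained where $\tanh(x+a)-\tanh(x-a)=c$, and $F'=\frac12[\tanh(x+a)+\tanh(x-a)]$. The subtraction formula for $\tanh$ and the bound $\coth y\le1+1/y$ give
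\[
F'^2=1+\frac{c^2}{4}-c\coth2a\ge\left(1-\frac c2\right)^2-\frac{2}{\pi C}>\frac14 .
\]
Hence $C_0-C\le2[F(C_0)-F(C)]\le2[A-F(C)]$, and (\ref{sandwich}) yields
\begin{equation}
0\le\log(C_0/C)\le4e^{-(\pi-\phi/2)A}\qquad(\eta=0).
\label{symbound}
\end{equation}

\subsection{Mismatched edges}

Write $\log\zeta-i\phi/2=x+iy$. The plates lie on $y=\pm\phi/2$ and extend from $x_1\pm d_1$ to $x_2\pm d_2$, with $x_2-x_1=\phi A$ and $|d_j|\le\eta\phi/2$. They are the images of a symmetric pair with the same $A$ under
\[
(x,y)\mapsto(x+d(x)q(y),\,y).
\]
Here $d$ interpolates linearly between $d(x_1)=d_1$ and $d(x_2)=d_2$, and is constant beyond. The function $q$ is odd and $2\pi$-periodic, and interpolates linearly between $q(0)=0$, $q(\phi/2)=1$ and $q(\pi)=0$.

Put $p_1=d'q$ and $p_2=dq'$, so that $|p_1|\le\eta/3$ and $|p_2|\le\eta$. A function $f$ transported by this map has energy
\[
\int\left[\frac{1+p_2^2}{1+p_1}f_x^2-2p_2f_xf_y+(1+p_1)f_y^2\right]dx\,dy .
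\]
Let $f$ be the potential of the symmetric pair or its harmonic conjugate. Then $f_x^2$, $f_y^2$ and $p_2$ are even in $y$, while $f_xf_y$ and $p_1$ are odd. Averaging over $y\to-y$ shows that the energy grows by at most the factor
\[
Q=\frac{1+\eta^2}{1-\eta^2/9}\le e^{9\eta^2/8}.
\]
Dirichlet's principle, applied to the potential, gives $C\le QC_{\rm sym}$. Thomson's principle, applied to the conjugate, gives $1/C\le Q/C_{\rm sym}$. With (\ref{symbound}) this proves that, under the conditions (\ref{hyp2}),
\begin{equation}
\left|\log\frac{C}{C_0}\right|\le4e^{-(\pi-\phi/2)A}+\frac98\eta^2 .
\label{bound2}
\end{equation}

Formula (\ref{C0}) involves no elliptic integrals and is regular as $\phi\to0$. Its limit, $\epsilon_0\min_x(A+2x/\pi)\coth x$, is a wide-strip approximation of the classical kind~\cite{wheeler}.

\section{\label{sec:3}Approximate formula for finite plates}

\subsection{Geometry}

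The lower plate is a domain $\Omega$ of size $L$ in the plane $z=0$. Its boundary $\Gamma$ is a simple closed piecewise smooth curve without cusps. We write $s$ for counterclockwise arc length, $P$ for the perimeter, $\tau$ for the unit tangent and $\nu$ for the outward normal.

The upper plate is the surface $z=g(x)$, $x\in\Omega_+$. Apart from arbitrary changes within a distance $Mh$ of the corners, $\Omega_+$ is obtained from $\Omega$ by moving $\Gamma$ a signed distance $\delta(s)$ along $\nu$. Here $M$ is any fixed constant, and we assume
\begin{equation}
h/M\le g\le Mh,\qquad L|\nabla g|\le Mh,\qquad |\delta|+L|\delta'|\le Mh .
\label{hyp3}
\end{equation}
The function $g$ is smooth within $L/M$ of $\Omega$, and $\delta$ is smooth on each arc. These conditions allow warped plates, and tilts up to any fixed fraction of the angle of contact.

We consider $h/L\to0$ and put $\Lambda=\log(L/h)$. Constants implied by $O$ and $\lesssim$ depend only on $M$ and the shape of $\Omega$. During derivations we set $L=\epsilon_0=1$.

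The capacitance $C$ is the infimum of $\int|\nabla u|^2$ over smooth $u$ that equal $\pm\frac12$ near the upper and lower plates and are constant near infinity. Everything below also holds if that constant is required to vanish. As in matched expansions for discs~\cite{chew}, we combine a gap field, an edge field and an outer field. The gap field is $G=e_z/g$ for $x\in\Omega\cap\Omega_+$ and $0<z<g$, and $G=0$ elsewhere.

Let $\rho$ be the distance of a point from $\Gamma$. Let $R$ be the smaller of $1$ and its distance from the nearest corner. In the \emph{tube} $\rho<c_1R$, with $c_1$ small and fixed, we use coordinates $(s,n,z)$, where $n$ is measured along $\nu$. We scale by the local gap:
\begin{equation}
\zeta=X+iZ=\frac{n+iz}{g(x)}=re^{i\theta},\qquad \Theta=\frac{\theta}{2\pi},\qquad|\theta|<\pi .
\end{equation}
Away from the corners the plates become exactly $\{X\le0,\,Z=0\}$ and $\{X\le\sigma(s),\,Z=1\}$. Here $\sigma=\delta/g|_\Gamma+O(h)$, and $\sigma$ and $\sigma'$ are bounded. The gap becomes $\{X<X_0,\ 0<Z<1\}$ with $X_0=\min(0,\sigma)$.

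\subsection{The edge field}

Define $\lambda$ and $\gamma(\sigma)$ by
\begin{equation}
\lambda+\sinh\lambda=\pi\sigma,\qquad\gamma=\frac{2+\lambda-e^{-\lambda}}{2\pi}.
\label{gamma}
\end{equation}
The standard Schwarz--Christoffel map of ${\rm Im}\,t>0$ onto the exterior of the two half-lines is
\begin{equation}
\zeta=\gamma+\frac1\pi\left(\log t-\frac{t^2}{2}-2t\sinh\frac\lambda2\right).
\label{sc}
\end{equation}
Indeed, its critical points $e^{-\lambda/2}$ and $-e^{\lambda/2}$ are sent to $0$ and $\sigma+i$. The potential $U$, equal to $\pm\frac12$ on the plates, and its conjugate $U^*$ are given by $W=U^*+iU=\pi^{-1}\log t-i/2$. We have
\begin{equation}
\fl\frac{\partial W}{\partial\zeta}=\frac{1}{1-t^2-2t\sinh(\lambda/2)},\qquad
\frac{\partial W}{\partial\lambda}=\left(\frac t\pi\cosh\frac\lambda2-\frac{d\gamma}{d\lambda}\right)\frac{\partial W}{\partial\zeta}.
\label{dW}
\end{equation}
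For bounded $r$ both derivatives are $O(\omega)$, where $\omega=1+d^{-1/2}$ and $d$ is the distance from $\zeta$ to the nearer tip. For large $r$, inversion of (\ref{sc}) gives
\begin{eqnarray}
W=\zeta-\gamma-i/2+O(e^{\pi X})\quad\mbox{in the gap},\label{ingap}\\
W=\frac{1}{2\pi}\log(2\pi\zeta)+ib\,\zeta^{-1/2}+O(r^{-1}\log r)\quad\mbox{outside it},\label{far}
\end{eqnarray}
with $b=b(\sigma)$ real. By (\ref{dW}), these expansions may be differentiated in $\zeta$ and $\sigma$.

Misalignment thus adds to $U$ the slowly decaying term $br^{-1/2}\cos(\theta/2)$, which could produce an error of order $\sqrt h$. It does not, because this term is even in $z$ while $\Theta$ is odd. We write $E=(U_X\nu+U_Ze_z)/g$ for the edge field.

\subsection{The outer field}

From a distance the plates look like a dipole layer, with potential
\[
v(p)=\frac1{4\pi}\int_\Omega\frac{z\,d^2y}{|p-y|^3},\qquad p=(x,z).
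\]
It is odd in $z$ and equals $\pm\frac12$ on the two faces of $\Omega$. Its gradient off $\Omega$ is the field of a current loop,
\[
B=-\frac1{4\pi}\nabla\times\oint_\Gamma\frac{dy}{|p-y|}.
\]
Define $B_h$ by replacing the kernel $1/d$, $d=|p-y|$, with $k_h(d)$. Here $k_h=1/d$ for $d\ge h$ and $k_h=(3h^2-d^2)/2h^3$ for $d<h$. Then $B_h=B$ for $\rho\ge h$.

The corresponding fields of the tangent line at $s$ are $B^0=\nabla\Theta$ and $B_h^0=\nabla a_h(\rho)\times\tau$. Integrating $k_h$ along the line, with $\int_0^hk_h=\frac43$, gives
\begin{equation}
a_h(\rho)=\frac{\log\rho}{2\pi}\quad(\rho\ge h),\qquad a_h(0)=\frac{1}{2\pi}\left(\log2h-\frac43\right).
\label{ah}
\end{equation}

The shape enters through a length $\ell$, defined by Neumann's self-inductance integral:
\begin{equation}
\oint\!\!\oint_{|x-y|>\varepsilon}\frac{dx\cdot dy}{|x-y|}=2P\log\frac\ell\varepsilon+O(\varepsilon).
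\label{ell}
\end{equation}
Such an $\ell$ exists because the pairs with $\varepsilon<|x-y|<2\varepsilon$ contribute $2P\log2+O(\varepsilon)$, corners included. Since $-\nabla\times B$ is the unit current along $\Gamma$, integration by parts gives
\begin{equation}
\int B\cdot B_h=\frac1{4\pi}\oint\!\!\oint k_h\,dx\cdot dy=\frac{P}{2\pi}\left(\log\frac\ell h+\frac43\right)+O(h).
\label{I1}
\end{equation}

\subsection{The capacitance}

Fix a smooth non-increasing function $\chi_0$, equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and a large constant $K$. The cutoff
\[
\chi=\chi_0\left(\frac{\rho}{c_1R}\right)\left[1-\chi_0\left(\frac{R}{K^2h}\right)\right]
\]
is even in $z$, vanishes outside the tube and satisfies $|\nabla\chi|\lesssim1/R$. We combine the three fields into the energy density
\begin{equation}
D=B\cdot B_h+|G|^2+\chi\left(|E|^2-|G|^2-B^0\cdot B^0_h\right).
\label{D}
\end{equation}
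Appendix A proves that
\begin{equation}
C=\int D+O(h\Lambda^3).
\label{key}
\end{equation}
The first term of $D$ is integrated in (\ref{I1}). The second gives
\begin{equation}
\int|G|^2=\int_{\Omega\cap\Omega_+}\frac{d^2x}{g}=\int_\Omega\frac{d^2x}{g}+\oint X_0\,ds+O(h).
\label{I2}
\end{equation}

For the third term, the volume element is $g^2[1+O(n)]\,dX\,dZ\,ds$, and the bracket does not depend on $Z$. Values of $s$ within $O(h)$ of a corner contribute $O(h)$. For the others we must integrate
\[
q(X,Z)=U_X^2+U_Z^2-\mathbf{1}_{\rm gap}-g^2B^0\cdot B_h^0
\]
against a weight that is even in $Z$ and equals $1+O(\min\{1,hr/R\})$, with $R$ taken on $\Gamma$. The product $g^2B^0\cdot B_h^0$ equals $(2\pi r)^{-2}$ for $\rho\ge h$. We may therefore replace $g$ in it by $g|_\Gamma$, at a cost $O(h)$.

By (\ref{ingap}) and (\ref{far}), the part of $q$ even in $Z$ is, for large $r$, $O(r^{-3}\log r)$ if $|Z|>1$ and $O(r^{-2})$ if $|Z|<1$. Replacing the weight by $1$ thus costs $O(h\Lambda^2/R)$ per unit length, or $O(h\Lambda^3)$ in total.

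The integral of $U_X^2+U_Z^2$ over $r<r_0$ is the area of the image in the $W$ plane. By the same expansions it equals $r_0+\gamma+(2\pi)^{-1}\log(2\pi r_0)+o(1)$. The two subtracted terms give $r_0+X_0+o(1)$ and $a_h(gr_0)-a_h(0)$. Hence
\begin{equation}
\lim_{r_0\to\infty}\int_{r<r_0}q\,dX\,dZ=\gamma-X_0+\frac1{2\pi}\left(\log\frac{4\pi h}{g}-\frac43\right).
\label{I3}
\end{equation}

We add (\ref{I1}), (\ref{I2}) and the integral of (\ref{I3}) along $\Gamma$, and restore units. This gives the main result. Under the conditions (\ref{hyp3}),
\begin{equation}
\fl\frac{C}{\epsilon_0}=\int_\Omega\frac{d^2x}{g}+\frac1{2\pi}\oint_\Gamma\left(\log\frac{4\pi\ell}{g}+2+\lambda-e^{-\lambda}\right)ds+\mathcal{R},\qquad\mathcal{R}=O(h\Lambda^3),
\label{main}
\end{equation}
where $\ell$ is defined by (\ref{ell}) and $\lambda(s)$ solves $\lambda+\sinh\lambda=\pi\delta/g$.

The case of constant $g$ and $\delta=0$ is the aligned problem of~\cite{soib,kuester}, and we do not claim the formula as new there. For parallel coaxial discs $\mathcal R$ is of order $h\Lambda^2$~\cite{rr}, so the error bound is optimal to within one logarithm.

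\subsection{Derivatives}

Let the upper plate be a rigid flat copy of $\Omega$, with the origin in $\Omega$. Turn it by an angle $\psi$ about the $z$ axis. Tilt it about a horizontal axis through the origin until it has slope vector $\alpha$, with $|\alpha|=\tan\phi$. Then translate it by $\xi$ horizontally and $H$ vertically. In (\ref{main}) we may take
\begin{equation}
g=H+\alpha\cdot(x-\xi),\qquad\delta=\nu\cdot(\xi+\psi\,e_z\times x),
\label{rigid}
\end{equation}
because the neglected part of $\delta$ is $O(h^2/L)$ and changes $\mathcal R$ by $O(h)$.

Let the six coordinates $\mathbf p=(H,\xi,L\alpha,L\psi)/h$ satisfy $|\mathbf p|\le M$, with $g\ge h/M$ on $\Omega$. A small remainder need not have small derivatives. Here it does: Appendix B proves that, for each fixed $j$, every derivative of order $j$ satisfies
\begin{equation}
\partial_{\mathbf p}^{\,j}\mathcal R=O(h\Lambda^{3+j}).
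\label{deriv}
\end{equation}

\section{\label{sec:4}Dependence on the tilt: two shapes}

In this section the centres are aligned, so that $\xi=\psi=0$ and $H=h$.

\subsection{Discs}

For a circle of radius $a$ the integral (\ref{ell}) is $4\pi a[\log(4a/\varepsilon)-2]+O(\varepsilon)$, so $\ell=4a/e^2$. Put
\[
h_*=\frac12\left(h+\sqrt{h^2-a^2\tan^2\phi}\right).
\]
Then $\int d^2x/g=\pi a^2/h_*$, and the mean of $\log g$ on the rim is $\log h_*$. Hence
\begin{equation}
\frac C{\epsilon_0}=\frac{\pi a^2}{h_*}+a\left(\log\frac{16\pi a}{h_*}-1\right)+O(h\Lambda^3).
\end{equation}
Tilted discs therefore obey Kirchhoff's formula with $h$ replaced by $h_*$ in both terms.

\subsection{Rectangles and strips}

For a rectangle with sides $L$ and $L'$, only parallel sides contribute to (\ref{ell}). Integration gives
\begin{equation}
\fl(L+L')(\log\ell+2)=L\left(\log L-{\rm arsinh}\frac{L}{L'}\right)+L'\left(\log L'-{\rm arsinh}\frac{L'}{L}\right)+2\sqrt{L^2+L'^2}.
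\end{equation}
For a square, $\ell=(\sqrt2-1)e^{\sqrt2-2}L$. Tilt the square about a centre line parallel to a side, and put $h_\pm=h\pm\frac12L\tan\phi$. Then
\begin{equation}
\frac C{\epsilon_0}=L\cot\phi\,\log\frac{h_+}{h_-}+\frac{2L}{\pi}\left(1+\log\frac{4\pi\ell}{\bar h}\right)+O(h\Lambda^3),
\end{equation}
where
\[
\log\bar h=\frac14\log(h_+h_-)+\frac{h_+\log h_+-h_-\log h_-}{2(h_+-h_-)}-\frac12 .
\]
By (\ref{deriv}), the response to arbitrarily small tilts is also controlled:
\begin{equation}
\frac1{\epsilon_0}\left.\frac{\partial^2C}{\partial\phi^2}\right|_{\phi=0}=\frac{L^4}{6h^3}+\frac{L^3}{3\pi h^2}+O\left(\frac{L^2}{h}\Lambda^5\right).
\end{equation}

The proofs of (\ref{main}) and (\ref{deriv}) also apply to the cross section of two strips. There $\Gamma$ consists of two points, $R=1$, and $\oint ds$ is a sum. The field $B$ is a sum of two line fields and decays as $|p|^{-2}$. Equation (\ref{I1}) becomes $\int B\cdot B_h=2[a_h(L)-a_h(0)]$, which corresponds to $P=2$ and $\ell=L/2$. For the configuration of~\cite{patla}, the capacitance per unit length is thus
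\begin{equation}
\frac C{\epsilon_0}=\cot\phi\,\log\frac{h_+}{h_-}+\frac1\pi\left(1+\log\frac{2\pi L}{\sqrt{h_+h_-}}\right)+O\left(\frac hL\Lambda^3\right).
\end{equation}

\section{\label{sec:5}Electrodes in an equivalence principle test: a case study}

We use the SR-POEM parameters of~\cite{patla}: $L=5$~cm, $h=5$~mm, $\phi=10^{-6}$~rad and a potential difference $V=1$~mV.

For strips, $r_1=h/\sin\phi-L/2$ and $r_2=h/\tan\phi-L/2$. This gives $A\approx10$ and $\eta\approx\phi/2$, so the right side of (\ref{bound2}) is below $4\times10^{-13}$. The minimum in (\ref{C0}) lies near $x=2.134$, and $C\approx11.68\,\epsilon_0$. The formula of~\cite{patla}, with its fringe terms included, gives less than $10.67\,\epsilon_0$.

For finite plates, the generalized force conjugate to a coordinate is $\frac12V^2$ times the derivative of $C$. Equation (\ref{gamma}) gives $d\gamma/d\sigma=1/(1+e^\lambda)$. By (\ref{main})--(\ref{deriv}), the normal and lateral forces on the upper plate are
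\begin{eqnarray}
\fl F_z=-\frac{\epsilon_0V^2}{2}\left[\int_\Omega\frac{d^2x}{g^2}+\oint_\Gamma\left(\frac1{2\pi g}+\frac{\delta}{g^2(1+e^\lambda)}\right)ds+O(\Lambda^4)\right],\label{Fz}\\
\fl F_\parallel=\frac{\epsilon_0V^2}{2}\left[\alpha\int_\Omega\frac{d^2x}{g^2}+\oint_\Gamma\frac{\nu\,ds}{g(1+e^\lambda)}+O(\Lambda^4)\right].\label{Fx}
\end{eqnarray}

For an electrode at the side of a proof mass, it is $F_\parallel$ that acts along the measurement axis. If $\delta=0$, the divergence theorem shows that the edge term in (\ref{Fx}) cancels exactly half of the area term. The edges therefore enter this force at leading order.

Now take two squares with an offset $\xi$ along the direction of the slope. The lateral force vanishes at $\phi=\xi=0$ by symmetry. Since $d^2\gamma/d\sigma^2=-\pi/8$ at $\sigma=0$, to first order in $\phi$ and $\xi$ we find
\begin{equation}
F_\parallel=\frac{\epsilon_0V^2L^2}{4h^2}\left(\phi-\frac{\pi\xi}{2L}\right).
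\label{lin}
\end{equation}
By (\ref{deriv}) with $j=2$, each coefficient has relative error $O(\Lambda^5h/L)$. With the parameters above, the explicit terms give the following estimates.
\begin{enumerate}
\item The normal force is $4.7\times10^{-16}$~N, of which 6\% comes from the edges.
\item The tilt produces a lateral force of $2.2\times10^{-22}$~N. The value given in~\cite{patla} is $4.48\times10^{-21}$~N.
\item An offset of only $2L\phi/\pi\approx32$~nm produces a lateral force of the same size. For facing surfaces of equal size, centring must therefore be budgeted together with tilt.
\end{enumerate}

\section{\label{sec:6}Discussion}

For strips, (\ref{C0}) and (\ref{bound2}) enclose the capacitance between elementary bounds. They need no small angle expansion and are exponentially tight for symmetric strips. For finite plates, (\ref{main}) contains every term that survives as the gap closes, including the effects of tilt, warping and edge misalignment. For rigid plates, (\ref{deriv}) extends this control to forces, torques and stiffnesses.

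The constants in the three-dimensional remainders have not been evaluated. The forces quoted at $h/L=0.1$ are therefore asymptotic estimates, whereas the strip capacitance has a certified error. We have also assumed two isolated equipotential plates of zero thickness. Thick electrodes, a surrounding housing and patch potentials need separate treatment.

\appendix

\section{Error of the composite energy density}

We prove (\ref{key}) by comparing a trial potential with a trial flux, following the hypercircle method of Prager and Synge~\cite{ps}.

\subsection{Preliminary bounds}

Divide space into three zones, each symmetric under $z\to-z$. The \emph{corner zone} is $R<K^2h$. The \emph{layer} consists of the remaining points within $Kh$ of the lower plate. The \emph{exterior} is the rest. Outside the corner zone, $\chi\ne1$ implies $\rho\ge c_1R/2$. For large $K$, a point of the layer with $\chi\neq1$ therefore projects into $\Omega\cap\Omega_+$, at a distance $\gtrsim R$ from $\Gamma$.

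Put $\mu=\Lambda+1/R$, and set $\omega=1$ where $\chi=0$. The function $\omega^2$ is locally integrable in the $\zeta$ plane, the layer has thickness $O(h)$, and $\int_{R>h}\mu\,ds\lesssim\Lambda$. Hence
\begin{equation}
\fl\int_{\rm layer}\frac{\omega^2}{R^2}\lesssim h\Lambda,\qquad
\int_{\rm layer}\omega^2\mu\left(\mu+\frac1{\rho+h}\right)\lesssim h\Lambda^2,\qquad
\int_{{\rm exterior}\,\cap\,{\rm tube}}\frac{\mu}{\rho^2}\lesssim\Lambda^2 .
\label{ints}
\end{equation}

As $\Gamma$ has no cusps, chords are comparable to arcs. The Biot--Savart integral then gives $|B|\lesssim1/\rho$ and $|B_h|\lesssim1/(\rho+h)$, and $B=O(|p|^{-3})$ at infinity. In the tube,
\begin{equation}
|B-B^0|\lesssim R^{-1}+\log(1/\rho),\qquad|B_h-B_h^0|\lesssim\mu .
\label{BB}
\end{equation}
To see this, let $s'$ be arc length from the nearest point of $\Gamma$. The parts of $\Gamma$ and of its tangent with $|s'|>R/2$ contribute $O(1/R)$. On the rest, the two curves differ by $O(s'^2)$ in position and $O(|s'|)$ in direction. The Biot--Savart kernel is $O[(\rho+|s'|)^{-2}]$ and its gradient is $O[(\rho+|s'|)^{-3}]$. The integrands thus differ by $O[(\rho+|s'|)^{-1}]$, which integrates to the logarithm. For $B_h$ the same bounds hold with $\rho+h$ in place of $\rho$.

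\subsection{Trial fields}

Let $\kappa=1-\chi_0({\rm dist}(p,\Omega)/Kh)$. It vanishes on both plates and in the gap, and equals $1$ in the exterior. Let $S$ be $z/g-\frac12$, truncated to $[-\frac12,\frac12]$. Define
\begin{eqnarray}
u=\chi U+\kappa(v-\chi\Theta)+(1-\kappa)(1-\chi)S,\\
J=B_h+G+\nabla(\chi\Psi)\times\nabla s,\\
\Psi=U^*-(X-X_0)\mathbf{1}_{\rm gap}-a_h(\rho)-\frac1{2\pi}\log\frac{2\pi}{g}.
\end{eqnarray}
The function $u$ is continuous, has finite energy, equals $\pm\frac12$ on the plates and vanishes at infinity. It is therefore a limit of admissible potentials. The function $\Psi$ is locally Lipschitz off the plates.

Let $f$ be smooth, zero near the plates and constant near infinity. The first and third terms of $J$ are curls off the plates, so they are orthogonal to $\nabla f$. So is $G$, by integration in $z$. Thus $\int J\cdot\nabla f=0$.

By density this holds for $f=u-u_*$, where $u_*$ is the true potential. Since also $\int\nabla u_*\cdot\nabla f=0$, we have $\int|\nabla f|^2=\int(\nabla u-J)\cdot\nabla f$. The Cauchy--Schwarz inequality gives
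\begin{equation}
0\le\int|\nabla u|^2-C=\int|\nabla f|^2\le\int|\nabla u-J|^2 .
\end{equation}
It suffices to show that $|\nabla u-J|^2$ and $|\nabla u|^2-D$ both have integrals $O(h\Lambda^3)$.

Regard $\Psi$ as a function of $n$, $z$, $g$ and $\sigma$. By the Cauchy--Riemann equations, its gradient at fixed $g$ and $\sigma$, crossed with $\tau$, equals $E-G-B_h^0$. Also $\nabla s=[1+O(\rho)]\tau$ and $\nabla\sigma\times\nabla s=0$. In the tube, therefore,
\begin{equation}
\fl J=B_h+G+\chi(E-G-B_h^0)+O\left(\rho|E-G-B_h^0|+|g\,\partial_g\Psi|+|\Psi|/R\right).
\label{Jexp}
\end{equation}
Similarly, the difference
\begin{equation}
\nabla U-E=-(XU_X+ZU_Z)\,\nabla g/g+U_\sigma\sigma'\,\nabla s
\label{gradU}
\end{equation}
is horizontal. By (\ref{dW})--(\ref{far}) it is $O(\omega)$ everywhere, and $O(r^{-1/2})$ for large $r$ outside the gap.

\subsection{The corner zone}

Here $|\nabla u|+|J|\lesssim\omega/h$ and $|D|\lesssim\omega^2/h^2+1/(h\rho)$. The zone consists of finitely many balls of radius $O(h)$, so it contributes $O(h)$ to both integrals.

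\subsection{The layer}

Put $E_1=\chi E+(1-\chi)G$. Differentiation gives
\begin{eqnarray*}
\nabla u&=&\chi\nabla U+\kappa(B-\chi B^0)+(1-\kappa)(1-\chi)\nabla S\\
&&+[U-\kappa\Theta-(1-\kappa)S]\nabla\chi+[\chi(v-\Theta)+(1-\chi)(v-S)]\nabla\kappa .
\end{eqnarray*}
We estimate the five terms in order.
\begin{enumerate}
\item The first is $\chi E$ plus a horizontal vector $O(\omega)$, by (\ref{gradU}).
\item The second is $O(\mu)$ by (\ref{BB}), and vanishes in the gap.
\item The third is $(1-\chi)G$ plus a horizontal vector $O(1)$.
\item The fourth is $O(1/R)$. In the gap its bracket is $U-S$, which by (\ref{ingap}) is exponentially small in $R/h$ where $\nabla\chi\ne0$. There the term is $O(h/R^2)$.
\item The fifth vanishes in the gap. Both $v-\Theta$ and, over $\Omega$, $v-\frac12{\rm sgn}\,z$ vanish at $z=0$. Integrating their gradients in $z$ shows that the bracket is $O(h\mu)$ where $\nabla\kappa\ne0$. The term is therefore $O(\mu)$.
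\end{enumerate}
It follows that
\[
\nabla u-E_1=O(\omega\mu),\qquad G\cdot(\nabla u-E_1)=O(R^{-2}).
\]
We also have $|E-G|\lesssim\omega/(\rho+h)$ in the tube, and the identity
\[
\fl D-|E_1|^2=\chi(1-\chi)|E-G|^2+(B-\chi B^0)\cdot B_h+\chi B^0\cdot(B_h-B_h^0).
\]
Since $1/\rho\lesssim\omega^2/(\rho+h)$, these relations and (\ref{BB}) give
\[
\left||\nabla u|^2-D\right|\lesssim\omega^2\mu\left(\mu+\frac1{\rho+h}\right).
\]

In the layer $\Psi=O(\Lambda)$ and $g\,\partial_g\Psi=O(\omega)$. Equations (\ref{Jexp}) and (\ref{BB}) then give $J-E_1=O(\omega\Lambda/R)$, so that $|\nabla u-J|^2\lesssim\omega^2\Lambda^2/R^2$. By (\ref{ints}), both integrals over the layer are $O(h\Lambda^3)$.

\subsection{The exterior}

Outside the tube, $\nabla u=J=B$ and $D=|B|^2$. Inside it, $u=v+\chi Y$ with $Y=U-\Theta$. Write
\[
\nabla u=B+\chi N+e,\qquad N=E-B^0,\qquad e=Y\nabla\chi+\chi(\nabla U-E).
\]
Both $N$ and $e$ are linear in $Y$, because $\Theta$ drops out of (\ref{gradU}). By (\ref{far}),
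\[
|N|\lesssim h^{1/2}\rho^{-3/2},\qquad|e|\lesssim(h/\rho)^{1/2}/R .
\]
Here $\Psi=U^*-(2\pi)^{-1}\log(2\pi r)$, so $\Psi$ and $g\,\partial_g\Psi$ are $O(r^{-1/2})$. Equation (\ref{Jexp}) gives $|\nabla u-J|^2\lesssim h/(\rho R^2)\lesssim h\mu/\rho^2$.

Next,
\[
|\nabla u|^2-D=2\left[\chi(B-B^0)\cdot N+B\cdot e\right]+\left[|\chi N+e|^2-\chi|N|^2\right].
\]
The second bracket is $O(h/R\rho^2)$, since $\chi(1-\chi)\ne0$ only where $\rho$ is comparable to $R$.

In the first bracket, insert $Y=br^{-1/2}\cos(\theta/2)+O(r^{-1}\log r)$. The leading term is even in $z$, while $B$ and $B^0$ are gradients of odd functions. Its contribution is therefore odd in $z$ and integrates to zero. The remainder contributes $O(h\Lambda/\rho^2)$ to $N$ and $O(h\Lambda/\rho R)$ to $e$. By (\ref{BB}) it contributes $O(h\Lambda\mu/\rho^2)$ to the bracket.

By (\ref{ints}), both integrals over the exterior are $O(h\Lambda^3)$. This proves (\ref{key}).

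\section{Derivatives of the remainder}

Fix an allowed configuration $\mathbf p_0$. We first show that $\mathcal R$ extends holomorphically to a complex ball about $\mathbf p_0$, of radius independent of $h$, on which it is $O(1/h)$.

This is clear for the explicit terms of (\ref{main}). On a small ball $g$ changes by less than half its value, and $\lambda$ is holomorphic in $\sigma$ near the real axis because $1+\cosh\lambda>0$ there.

For $C$, let $T_{\mathbf p}$ be the rigid motion that carries the upper plate from $\mathbf p_0$ to $\mathbf p$. Choose a smooth function $\beta$ that equals $1$ near the upper plate and $0$ near the lower plate, is supported within $O(h)$ of the upper plate, and has $|\nabla\beta|\lesssim1/h$. Put
\[
\Phi(y)=y+\beta(y)(T_{\mathbf p}y-y).
\]
On the support of $\beta$, both $T_{\mathbf p}y-y$ and its gradient are $O(h|\mathbf p-\mathbf p_0|)$. The Jacobian matrix therefore satisfies $|\Phi'-I|\lesssim|\mathbf p-\mathbf p_0|$, also for complex $\mathbf p$.

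For real $\mathbf p$ near $\mathbf p_0$, $\Phi$ is a diffeomorphism. Then $C(\mathbf p)$ is the minimum of $\int\nabla u\cdot\mathcal A\nabla u$ over the potentials admissible at $\mathbf p_0$, where
\[
\mathcal A=(\det\Phi')\,(\Phi')^{-1}(\Phi')^{-{\rm T}}.
\]
On a fixed small complex ball, $\mathcal A$ is holomorphic in $\mathbf p$ and $|\mathcal A-I|\le\frac12$.

Let $\Pi$ be the orthogonal projection in $L^2$ onto the closure of the gradients $\nabla f$ used in Appendix A. The minimizer is given by the convergent Neumann series
\[
\nabla u_{\mathbf p}=[I+\Pi(\mathcal A-I)]^{-1}\nabla u_{\mathbf p_0}.
\]
Hence $C(\mathbf p)=\int\nabla u_{\mathbf p}\cdot\mathcal A\nabla u_{\mathbf p}$ is holomorphic on the ball, with $|C(\mathbf p)|\le6C(\mathbf p_0)\lesssim1/h$.

Now restrict $\mathcal R$ to a line through $\mathbf p_0$ in a real direction. Scale the parameter $t$ so that the disc $|t|\le2$ lies in the ball. For real $t$, (\ref{main}) holds with a larger $M$ and gives $\mathcal R=O(h\Lambda^3)$.

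Let $\mathcal P$ be the Taylor polynomial of $\mathcal R$ of degree $k=\lceil3\Lambda\rceil$. Cauchy's estimates give $|\mathcal R-\mathcal P|\lesssim2^{-k}/h\le h$ on $|t|\le1$. Thus each derivative of $\mathcal R-\mathcal P$ at $0$ is $O(h)$, and $\mathcal P=O(h\Lambda^3)$ on $[-1,1]$.

Bernstein's inequality states that $|\mathcal P'(t)|\le k(1-t^2)^{-1/2}\max_{[-1,1]}|\mathcal P|$ for $-1<t<1$. Applying it $j$ times on nested intervals gives $\mathcal P^{(j)}(0)=O(h\Lambda^{3+j})$. Mixed derivatives are fixed linear combinations of directional derivatives of the same order, so (\ref{deriv}) follows.

\end{document}
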